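# Bent lenses and minimizing (1,2)-clusters with prescribed cone at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a small lens becomes strictly cheaper when it is bent along a non-flat minimal hypersurface. Hence the energy inequality assumed by Bronsard, Neumayer, Novack and Skorobogatova holds for every singular area-minimizing hypercone. We then solve the cone realization problem for (1,2)-clusters for all minimizing cones with an isolated singularity and all cylinders over them, with arbitrary surface tensions. In every dimension $n\ge 8$ we obtain a continuum of pairwise non-similar locally minimizing clusters. If the tension between the infinite chambers is small, cones with arbitrary singular set are realized too. No computer assistance is used.

## 1. Introduction

Throughout, $m=n-1$. A *configuration* is a pair $X=(A^-,A^+)$ of sets of locally finite perimeter in $\mathbb R^n$ such that $A^-\subset A^+$ and $E=A^+\setminus A^-$ has finite volume. Its chambers, numbered $1,2,3$, are $E$, $A^-$ and $\mathbb R^n\setminus A^+$. It is a *(1,2)-cluster* if $|E|>0$ and the other two chambers have infinite volume.

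Fix weights $\alpha_1,\alpha_2,\alpha_3>0$ and put
$$\mathcal P(X;U)=\alpha_1P(E;U)+\alpha_2P(A^-;U)+\alpha_3P(A^+;U).$$
The interface between chambers $i$ and $j$ has tension $c_{ij}=\alpha_i+\alpha_j$. All tensions satisfying the strict triangle inequalities arise in this way. The *unweighted* problem is $\alpha_i=\frac12$. A cluster is *locally minimizing* if no compactly supported modification preserving $|E|$ decreases $\mathcal P$.

A *singular minimizing cone* is an open perimeter-minimizing cone $K$ whose boundary $\mathbf C$ is neither empty nor a hyperplane. It is *cylindrical* if, after a rotation, $K=K_0\times\mathbb R^k\subset\mathbb R^d\times\mathbb R^k$ with $k\ge0$ and $\partial K_0$ smooth away from $0$. We write points as $(x,y)\in\mathbb R^d\times\mathbb R^k$. A cluster *realizes* $K$ if $A^-/R\to K$ in $L^1_{\rm loc}$ as $R\to\infty$.

The cost of inserting a bounded set $E$ along $\partial A$ is
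$$G_A(E)=\mathcal P\big((A\setminus E,A\cup E);U\big)-c_{23}P(A;U),$$
where $U$ is any ball with $E\Subset U$. For a unit vector $e$, the *lens* and its energy are
$$L=L_e=B_{c_{13}}(-\alpha_3e)\cap B_{c_{12}}(\alpha_2e),\qquad \Lambda=n|L|^{1/n}.$$
Inserting a lens of volume $v$ along the hyperplane through its rim costs $\Lambda v^{m/n}$ (see §2). In the unweighted case $\Lambda$ is therefore the constant $\Lambda_{\rm plane}(n)$ of [BNNS].

### Previous results

Bronsard and Novack [BN] proved that the lens cluster is locally minimizing. They also proved that it is the only local minimizer when $n\le7$ and $c_{12}=c_{13}$.

The results in higher dimensions concern the unweighted problem and rest on the hypothesis
$$\Lambda_{\mathbf C}:=\inf\big\{P(E)-\mathcal H^m(\mathbf C\cap E^{(1)}):E\text{ bounded},\ |E|=1\big\}<\Lambda_{\rm plane}(n).\tag{$*$}$$

- Bronsard, Neumayer, Novack and Skorobogatova [BNNS] showed that $(*)$ yields a local minimizer with singular, but unidentified, blow-downs. By interval arithmetic they verified $(*)$ for certain Lawson cones with $8\le n\le2700$. Novaga, Paolini and Tortorelli [NPT] independently treated $n=8$.
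- The best results I know are due to Neumayer, Novack and Skorobogatova [NNS]. They realize every cylindrical cone *that satisfies* $(*)$. For minimizing Lawson cones satisfying $(*)$ they find countably many clusters. They verify $(*)$ for the generalized Simons cones in all even dimensions $n\ge8$, and for the cylinder over the Simons cone in $\mathbb R^9$. They pose its verification for further cones as an open problem.

### New results

Theorems A, B and C hold for all weights.

**Theorem A.** For every singular minimizing cone $K$, with arbitrary singular set, there is a bounded set $E$ with $|E|=1$, $\mathcal H^m(\partial E\cap\mathbf C)=0$ and $G_K(E)<\Lambda$. In particular, $(*)$ always holds.

**Theorem B.** Every cylindrical singular minimizing cone is realized by a locally minimizing (1,2)-cluster.

Every singular minimizing cone in $\mathbb R^8$ has an isolated singularity. So Theorem B completely answers the cone realization problem [NNS, Question 1.2] in $\mathbb R^8$.

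Suppose now that $K=K_0\times\mathbb R^k$ is cylindrical, and that $\partial K_0$ is strictly stable and strictly minimizing in the sense of [HS]. Its slowly decaying positive homogeneous Jacobi field is $|x|^{-\gamma}\varphi(x/|x|)$, where $0<\gamma<\frac{d-3}2$. The Simons cone is an example, with $d=8$ and $\gamma=2$.

**Theorem C.** For such $K$ and **every** $\lambda\in\mathbb R$, there is a locally minimizing (1,2)-cluster with $|E|=1$ that realizes $K$ and has the following asymptotics. For large $|x|$, its exterior interface is the normal graph over $\mathbf C$ of
$$(\lambda+o(1))\,|x|^{-\gamma}\varphi(x/|x|)\qquad(|x|\to\infty,\text{ uniformly in }y).$$
Clusters with different $|\lambda|$ are not similar.

Applying this to the Simons cone times $\mathbb R^{n-8}$ gives the following.

**Corollary.** For every $n\ge8$ and all weights, there is a continuum of pairwise non-similar locally minimizing (1,2)-clusters in $\mathbb R^n$, none of which is a lens.

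**Theorem D.** Let $K$ be any singular minimizing cone, with arbitrary singular set. There is $\beta_0(K)>0$ such that $K$ is realized by a locally minimizing (1,2)-cluster whenever $c_{12}=c_{13}=1$ and $0<c_{23}<2\beta_0(K)$.

I do not settle the unweighted realization problem for non-cylindrical cones. For those, Theorem A and [BNNS, Theorem 1.2] give a local minimizer whose blow-downs are singular and have density at most that of $K$.

### Method and credits

Earlier proofs of $(*)$ place a competitor at the vertex. We place it far out on the regular part and compute the curvature correction, in the spirit of Aubin's test functions for the Yamabe problem.

For existence, we use a calibration to define a finite, nonnegative energy on all of $\mathbb R^n$, and we minimize it directly. Concentration compactness was brought to this problem in [BNNS, NPT], and the use of leaves as barriers is from [NNS]. Subcalibrations are used as in [DP, DM]. The reduction to the Wulff inequality is modelled on Winterbottom's construction; see [KS]. Standard facts about sets of finite perimeter and perimeter minimizers can be found in [M].

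## 2. Bending the lens

In this section points are written $(\xi,t)\in\mathbb R^m\times\mathbb R$.

**Proposition 2.1.** Let $q\ne0$ be a homogeneous harmonic quadratic polynomial on $\mathbb R^m$, and let $\varepsilon_j\downarrow0$. Let $u_j$ be $C^1$ functions on balls exhausting $\mathbb R^m$, with $u_j/\varepsilon_j\to q$ in $C^1_{\rm loc}$. Fix $v>0$. For large $j$ there are sets $E_j$ of volume $v$, contained in a fixed ball, such that $\mathcal H^m(\partial E_j\cap\{t=u_j\})=0$ and
$$G_{\{t<u_j\}}(E_j)<\Lambda v^{m/n}.$$

*Proof.* By scaling assume $v=|L|$, so that $\Lambda v^{m/n}=n|L|$. We drop the index $j$. For the sets constructed below, the cost is
$$G=c_{13}\mathcal H^m(\partial E\cap\{t>u\})+c_{12}\mathcal H^m(\partial E\cap\{t<u\})-c_{23}\mathcal H^m(E\cap\{t=u\}).$$

Place $L$ so that its rim is $\partial D\times\{0\}$, where $D=\{|\xi|<\rho\}$. Then $L=\mathbf B_1\cap\mathbf B_2$. The ball $\mathbf B_1$ has radius $R_1=c_{13}$ and centre $(0,-\beta_1)$, and it carries the upper cap. The ball $\mathbf B_2$ has radius $R_2=c_{12}$ and centre $(0,\beta_2)$. We have
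$$\beta_1+\beta_2=c_{23},\qquad R_i^2=\rho^2+\beta_i^2.$$

**The second variation of one cap.** If $\beta_i>0$, the radial functions $z_i=(R_i^2-|\xi|^2)^{1/2}$ and $w_i=z_i-\beta_i$ are smooth near $\overline D$. Write $\langle p\rangle=\sqrt{1+|p|^2}$. Since $\nabla w_i=-\xi/z_i$, Taylor's formula gives
$$R_i\langle\nabla w_i+\nabla\phi\rangle=z_i-\xi\cdot\nabla(w_i+\phi)+\frac{z_i}2\Big(|\nabla\phi|^2-\frac{(\xi\cdot\nabla\phi)^2}{R_i^2}\Big)+O(|\nabla\phi|^3).\tag{2.1}$$
Put
$$Q_i(\phi)=\int_Dz_i\Big(|\nabla\phi|^2-\frac{(\xi\cdot\nabla\phi)^2}{R_i^2}\Big),\qquad N=\int_D|\nabla q|^2=\frac2\rho\int_{\partial D}q^2,\qquad M_i=\int_D\frac{q^2}{z_i^5}>0 .$$

For $\psi=q/z_i^2$ we have $\nabla\psi=z_i^{-2}\nabla q+2qz_i^{-4}\xi$ and $\xi\cdot\nabla\psi=2R_i^2qz_i^{-4}$. Hence
$$z_i\Big(\nabla\psi-\frac{\xi\cdot\nabla\psi}{R_i^2}\,\xi\Big)=\frac{\nabla q}{z_i},\qquad \operatorname{div}\frac{\nabla q}{z_i}=\frac{2q}{z_i^3}.$$
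Integrating by parts, with $z_i=\beta_i$ on $\partial D$, gives the key identity
$$Q_i(q/z_i^2)=\beta_i^{-3}N-2M_i.\tag{2.2}$$

Fix $\zeta\in C_c^1(D)$ with $\int\zeta=1$. It will be used to correct the volume.

**Case 1: $\beta_1,\beta_2>0$.** This includes the unweighted problem, where $\beta_1=\beta_2=\frac12$. Set
$$\phi_1=\frac{\beta_1^2u}{z_1^2}+\mu\zeta,\qquad \phi_2=\frac{\beta_2^2u}{z_2^2},\qquad E=\{\xi\in D,\ -w_2+\phi_2<t<w_1+\phi_1\}.$$
Choose $\mu$ so that $\int_D\phi_1=\int_D\phi_2$. Since $q$ has mean zero on spheres, $\mu=o(\varepsilon)$.

The functions $w_1+\phi_1-u$ and $w_2-\phi_2+u$ vanish on $\partial D$ and are $C^1$-close to $w_1$ and $w_2$. They are therefore positive in $D$. So $|E|=|L|$, and the graph of $u$ separates the two caps of $E$. Thus
$$G=\int_D\Big(R_1\langle\nabla w_1+\nabla\phi_1\rangle+R_2\langle\nabla w_2-\nabla\phi_2\rangle-c_{23}\langle\nabla u\rangle\Big).$$
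By (2.1), the terms of order zero and one add up to
$$\int_D\big(w_1+w_2-\xi\cdot\nabla(w_1+w_2+\phi_1-\phi_2)\big)=|L|+m|E|=n|L|.$$
Using (2.2) for the quadratic terms, we find
$$G=n|L|+\frac{\varepsilon^2}2\sum_{i=1}^2\big(\beta_i^4Q_i(q/z_i^2)-\beta_iN\big)+o(\varepsilon^2)=n|L|-\varepsilon^2\big(\beta_1^4M_1+\beta_2^4M_2\big)+o(\varepsilon^2).$$
Hence $G<n|L|$ for small $\varepsilon$.

**Case 2: $\beta_2\le0<\beta_1$.** The remaining case $\beta_1\le0<\beta_2$ follows from this one by reflection. We now keep the lower sphere fixed.

The slice of $\mathbf B_2$ at height $t$ has radius $\varrho(t)=(\rho^2+2\beta_2t-t^2)^{1/2}$. By the implicit function theorem,
$$\Omega:=\{\xi:(\xi,u(\xi))\in\mathbf B_2\}=\{s\omega:\omega\in S^{m-1},\ 0\le s<\varrho(h(\omega))\}.$$
Here $h(\omega)=\varepsilon q(\rho\omega)+o(\varepsilon)$ is the value of $u$ at the corresponding point of $\partial\Omega$. Put
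$$E^-=\mathbf B_2\cap\{t<u\},\qquad V=|E^-|+\int_\Omega(w_1-u).$$

Green's formula in each half-plane $\{(s\omega,t):s>0\}$ gives $V=\int_{S^{m-1}}\mathcal V(h(\omega))\,d\omega$, where
$$\mathcal V(h)=\int_{\beta_2-R_2}^h\frac{\varrho(t)^m}m\,dt+\int_0^{\varrho(h)}(w_1(s)-h)s^{m-1}\,ds .$$
We compute $\mathcal V'(h)=\big(w_1(\varrho(h))-h\big)\varrho(h)^{m-1}\varrho'(h)$. At $h=0$ the first factor vanishes and has derivative $-c_{23}/\beta_1$, while $\varrho'(0)=\beta_2/\rho$. Therefore
$$V=|L|-\frac{c_{23}\beta_2}{4\beta_1}N\varepsilon^2+o(\varepsilon^2).\tag{2.3}$$

Let $\Psi(t)=z_1(\varrho(t))^2\big(t-w_1(\varrho(t))\big)$, so that $\Psi(0)=0$ and $\Psi'(0)=c_{23}\beta_1$. Set
$$\phi=\Psi(u)/z_1^2+\mu\zeta,\qquad E=E^-\cup\{\xi\in\Omega,\ u\le t<w_1+\phi\}.$$
Choose $\mu$ so that $V+\int_\Omega\phi=|L|$. Again $\mu=o(\varepsilon)$, so $\phi/\varepsilon\to c_{23}\beta_1q/z_1^2$ in $C^1$ near $\overline D$. The function $w_1+\phi-u$ vanishes on $\partial\Omega$ and, as in Case 1, is positive in $\Omega$. Hence $|E|=|L|$.

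The divergence theorem on $E^-$ for the field $(\xi,t-\beta_2)$ gives
$$R_2\,\mathcal H^m(\partial\mathbf B_2\cap\{t<u\})=n|E^-|+\int_\Omega(\beta_2-u+\xi\cdot\nabla u).$$
To obtain $G$, add $\int_\Omega(R_1\langle\nabla w_1+\nabla\phi\rangle-c_{23}\langle\nabla u\rangle)$. We use (2.1), the bound $|\Omega\Delta D|=O(\varepsilon)$, and the identity $-\int_\Omega\xi\cdot\nabla(w_1+\phi-u)=m|E\setminus E^-|$. The result is
$$G=m|E|+V+\tfrac12Q_1(\phi)-\tfrac{c_{23}}2\int_D|\nabla u|^2+O(\varepsilon^3).$$
By (2.2) and (2.3),
$$G=n|L|+\varepsilon^2\Big(\frac{c_{23}\beta_2}{4\beta_1}N-c_{23}^2\beta_1^2M_1\Big)+o(\varepsilon^2).$$
Since $\beta_2\le0$, again $G<n|L|$ for small $\varepsilon$. ∎

With $u=0$, the same formulas show that the flat lens costs $n|L|$, as stated in §1.

**Proof of Theorem A.** The cone $\mathbf C$ has a regular point $p$ with $|p|=1$ at which the second fundamental form is nonzero. Otherwise, since $\mathcal H^{m-1}(\operatorname{sing}\mathbf C)=0$, each component of the regular part would be dense in a hyperplane through $0$. For the same reason there could be only one such hyperplane, and $\mathbf C$ would be flat.

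Near $p$, write $K$ as the subgraph of a function $u$ over the tangent plane. Near $Rp$, the set $K$ is then the subgraph of $u_R(\xi)=Ru(\xi/R)$. As $R\to\infty$,
$$Ru_R\to q=\tfrac12D^2u(0)[\xi,\xi]\quad\text{in }C^1_{\rm loc}.$$
The polynomial $q$ is nonzero, and it is harmonic because $\mathbf C$ is minimal. Proposition 2.1 applies. ∎

## 3. A renormalized energy

Let $K=K_0\times\mathbb R^k$ be a singular minimizing cone. In this section $\partial K_0$ may have any singular set.

We use a theorem of Hardt and Simon [HS, Theorem 2.1], extended to non-isolated singularities by Wang [W, Theorem 1.1]:

> Each side of $\partial K_0$ contains a smooth area-minimizing boundary which is a radial graph and whose dilations foliate that side.

These leaves are connected [BG]. Take their products with $\mathbb R^k$. We obtain a continuous, positively $1$-homogeneous function $\ell=\ell(x)$ whose level sets are the leaves and $\mathbf C$. Off $\mathbf C$ it is smooth with $\nabla\ell\ne0$. Each set $S_a=\{\ell<a\}$ minimizes perimeter, and $S_0=K$.

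Let $Z$ be the outer unit normal field of the sets $S_a$. It is $0$-homogeneous. As $a\to0$, the leaves converge smoothly to $\mathbf C$ near its regular points, so $Z$ is continuous off $\operatorname{sing}\mathbf C$.

We also have $\operatorname{div}Z=0$ in distributions. This holds off $\mathbf C$ by minimality of the leaves. It extends across the regular part of $\mathbf C$ by continuity, and across the closed $\mathcal H^m$-null set $\operatorname{sing}\mathbf C$ by boundedness.

Call a pair $(Y,a)$, consisting of a vector field and a real number, *admissible* if:

1. $Y=Y(x)$ takes values in $\mathbb R^d\times\{0\}$, is continuous off $\operatorname{sing}\mathbf C$, and satisfies $|Y|\le1$.
2. $g=\operatorname{div}Y$ belongs to $L^\infty$, and $(\ell-a)g\ge0$.
3. $Y=Z$ on $\{\ell=a\}$ and on $\{|\ell|\ge b_0\}$ for some $b_0>|a|$, and $|Y-Z|\to0$ as $|x|\to\infty$.

The pair $(Z,0)$ is admissible, and it is the only one needed for Theorems B and D. Given an admissible pair, define
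$$\mathcal E(A;U)=\int_{U\cap\partial^*A}(1-Y\cdot\nu_A)\,d\mathcal H^m+\int_{U\cap(A\Delta S_a)}|g|,$$
$$\mathcal F(X;U)=\alpha_1P(E;U)+\alpha_2\mathcal E(A^-;U)+\alpha_3\mathcal E(A^+;U).$$
These are nonnegative measures in $U$, and we omit $U$ when $U=\mathbb R^n$. Both energies are invariant under translations in $y$, and $\mathcal E(S_a)=0$. Let
$$I(v)=\inf\{\mathcal F(X):|E|=v\}.$$
The infimum is over all configurations, with no condition at infinity. Inserting a ball along $\partial S_a$ shows that $I(v)<\infty$.

Mollifying $Y$ and applying the Gauss–Green formula gives, for $\eta\in C^1_c(\mathbb R^n)$,
$$\int\eta\,d\mathcal E(A;\cdot)=\int_{\partial^*A}\eta\,d\mathcal H^m-\int_AY\cdot\nabla\eta-\int_{S_a}\eta g .\tag{3.1}$$
This has three consequences.

- On open sets, $\mathcal E$ and $\mathcal F$ are lower semicontinuous under $L^1_{\rm loc}$ convergence.
- $P(A;B_1(p))\le\mathcal E(A)+C$ for all $p$.
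- A compactly supported modification changes $\mathcal E$ by exactly the change in $P$, and changes $\mathcal F$ by exactly the change in $\mathcal P$.

We need two operations.

**Truncation.** For $b\ge b_0$ let $T_bA=(A\cap S_b)\cup S_{-b}$. Then
$$\mathcal E(T_bA)\le\mathcal E(A).\tag{3.2}$$
Indeed, nothing changes in $\{|\ell|<b\}$, and $T_bA$ has no energy in $\{|\ell|>b\}$. On $\partial^*T_bA\cap\{|\ell|=b\}$ the outer normal is $Z=Y$, so this set carries no energy either. If $E$ is bounded and $b$ is large, truncating both $A^\pm$ leaves $E$ unchanged.

**Cutting.** Let $\mathcal F(X)<\infty$. Outside $B_r$, replace both $A^-$ and $A^+$ by whichever of the two has less energy $\mathcal E$ there. The new configuration $X^r$ has finite chamber $E\cap B_r$. For a.e. $r$, its interfaces on $\partial B_r$ lie in $E^{(1)}$ up to a null set. Hence
$$\mathcal F(X^r)\le\mathcal F(X)-\alpha_1P(E;\mathbb R^n\setminus\overline{B_r})+C\,\mathcal H^m(E^{(1)}\cap\partial B_r).\tag{3.3}$$

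**Lemma 3.1.** If $v>0$ and $I(v)$ is attained, then it is attained by a configuration with $E$ bounded and
$$S_{-b}\subset A^-\subset A^+\subset S_b\quad\text{for some }b.\tag{3.4}$$
This configuration is a locally minimizing (1,2)-cluster that realizes $K$.

*Proof.* Let $X$ be a minimizer and put $\mu(r)=|E\setminus B_r|$. Fix a smooth compactly supported vector field whose divergence has nonzero integral over $E$. Its flow changes $|E|$ by any prescribed small amount $\sigma$, at a cost of at most $C|\sigma|$.

For large $r$, apply this flow to $X^r$ with $\sigma=\mu(r)$. Minimality and (3.3) give
$$P(E;\mathbb R^n\setminus\overline{B_r})\le C\big(\mu(r)-\mu'(r)\big)\quad\text{for a.e. large }r.$$
The isoperimetric inequality for $E\setminus B_r$ then gives $\mu^{m/n}\le C(\mu-\mu')$. Since $\mu(r)\to0$, the term $C\mu$ can be absorbed. So $(\mu^{1/n})'\le-1/C$ for a.e. large $r$ with $\mu(r)>0$, and $E$ is bounded.

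Now truncate with $b$ large. By (3.2) the result is a minimizer satisfying (3.4). It is locally minimizing because $\mathcal F$ and $\mathcal P$ change equally under compactly supported modifications. It realizes $K$ because $S_{\pm b}/R=S_{\pm b/R}\to K$. ∎

**Lemma 3.2.** For $v,v'>0$,
$$I(v')<\Lambda v'^{\,m/n},\qquad I(v+v')\le I(v)+\Lambda v'^{\,m/n}.$$
The second inequality is strict if $I(v)$ is attained.

*Proof.* We first show that if $\mathcal F(X)<\infty$ and $E$ is bounded, possibly empty, then
$$I(|E|+v')<\mathcal F(X)+\Lambda v'^{\,m/n}.\tag{3.5}$$
By truncation we may assume (3.4). Take $p\in\mathbf C$ as in the proof of Theorem A. For large $R$, the ball $U_R=B_{R/2}(Rp)$ is at positive distance from $E$.

Let $A_R$ minimize perimeter among sets equal to $A^-$ outside $U_R$. By (3.2), $T_bA_R$ is also such a minimizer, so we may assume $S_{-b}\subset A_R\subset S_b$. The configuration $X_R=(A_R,A_R\cup E)$ satisfies $\mathcal F(X_R)\le\mathcal F(X)$.

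The sets $A_R/R$ minimize perimeter in $B_{1/2}(p)$ and converge to $K$. By De Giorgi's regularity theorem and Schauder estimates, their boundaries converge smoothly to $\mathbf C$ near $p$. Choose $p_R\in\partial A_R$ with $p_R/R\to p$. Over the tangent plane at $p_R$, the set $A_R$ is the subgraph of a function $u_R$. In suitable coordinates $Ru_R\to q$ in $C^1_{\rm loc}$, with $q$ as in the proof of Theorem A. By Proposition 2.1 we can insert volume $v'$ near $p_R$ at a cost below $\Lambda v'^{\,m/n}$. This proves (3.5).

Taking $X=(S_a,S_a)$ gives the first inequality. Taking the minimizer of Lemma 3.1 gives the strict form of the second.

Finally, let $X$ be any configuration of finite energy with $|E|=v$. Choose radii $r_j\to\infty$ for which (3.3) holds and $\mathcal H^m(E^{(1)}\cap\partial B_{r_j})\to0$. Apply (3.5) to $X^{r_j}$, with $v'+|E\setminus B_{r_j}|$ in place of $v'$. Letting $j\to\infty$ gives $I(v+v')\le\mathcal F(X)+\Lambda v'^{\,m/n}$. ∎

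## 4. Existence for cylindrical cones

Theorem B follows from Lemma 3.1 and the next proposition, applied with $(Y,a)=(Z,0)$.

**Proposition 4.1.** Suppose $\partial K_0$ is smooth away from $0$. Then $I(v)$ is attained for every admissible pair and every $v>0$.

*Proof.* Let $X_j$ be a minimizing sequence. The perimeters $P(E_j)$ are bounded, and the perimeters of $A_j^\pm$ in unit balls are uniformly bounded.

We apply concentration compactness in the form of [NPT, Theorem 3.1]. Along a subsequence, there are at most countably many sequences $p_j^i=(x_j^i,y_j^i)$ and configurations $X^i$ such that
$$|p_j^i-p_j^{i'}|\to\infty\ \ (i\neq i'),\qquad X_j-p_j^i\to X^i\text{ in }L^1_{\rm loc},\qquad v_i:=|E^i|>0,\qquad\sum_iv_i=v.$$
Put
$$f_i=\lim_{R\to\infty}\liminf_{j\to\infty}\mathcal F(X_j;B_R(p_j^i)).$$
Since $\mathcal F(X_j;\cdot)$ is a nonnegative measure, $\sum_if_i\le I(v)$. After passing to a further subsequence, each index is of one of two kinds.

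*Central indices: $x_j^i$ is bounded.* We may assume $x_j^i=0$. Invariance in $y$ and lower semicontinuity give $f_i\ge\mathcal F(X^i)$.

*Remote indices: $|x_j^i|\to\infty$.* The field $Z$ is $0$-homogeneous and continuous on $\{x\neq0\}$. So we may assume that $Y(p_j^i+\cdot)$ converges locally uniformly to a constant unit vector $e$.

At $\mathcal H^m$-a.e. point of $\partial^*E_j$, with outer normal $\nu$, either $\nu_{A_j^+}=\nu$ or $\nu_{A_j^-}=-\nu$. The surface density of $\mathcal F$ there is, respectively,
$$c_{13}-\alpha_3Y\cdot\nu\qquad\text{or}\qquad c_{12}+\alpha_2Y\cdot\nu .$$
For $Y=e$, these are the support functions of the two balls defining $L_e$. Both are at least the support function $h_e$ of $L_e$. Lower semicontinuity of anisotropic perimeter and the Wulff inequality [M, Chapter 20] give
$$f_i\ge\int_{\partial^*E^i}h_e(\nu_{E^i})\,d\mathcal H^m\ge n|L|^{1/n}v_i^{m/n}=\Lambda v_i^{m/n}.$$

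**The case $k\ge1$.** Since $\sum f_i\le I(v)$ and $\sum v_i=v$, some index satisfies $f_i/v_i\le I(v)/v$. By Lemma 3.2 this ratio is below $\Lambda v^{-1/n}\le\Lambda v_i^{-1/n}$. So the index is central.

Suppose $t=v/v_i>1$, and let $T$ be the linear map that multiplies $y_1$ by $t$. Under $T$, the integrals of $Y\cdot\nu$ and of $|g|$ are multiplied by $t$. Area elements are multiplied by
$$\big(t^2-(t^2-1)\nu_{y_1}^2\big)^{1/2}\le t.$$
This inequality is strict on a subset of $\partial^*E^i$ of positive measure, because a set of finite positive volume is not invariant in $y_1$. Therefore
$$I(v)\le\mathcal F(TX^i)<t\,\mathcal F(X^i)\le I(v),$$
a contradiction. So $v_i=v$, and $X^i$ is a minimizer.

**The case $k=0$.** There is at most one central index. If there were none, then $I(v)\ge\Lambda\sum v_i^{m/n}\ge\Lambda v^{m/n}$, contrary to Lemma 3.2. Call the central index $0$. Then
$$I(v)\ge\mathcal F(X^0)+\Lambda(v-v_0)^{m/n}.\tag{4.1}$$
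Suppose $v_0<v$. Lemma 3.2 and (4.1) give $\mathcal F(X^0)\le I(v_0)$, so $I(v_0)$ is attained. The strict form of Lemma 3.2 now contradicts (4.1). Hence $v_0=v$, and $X^0$ is a minimizer. ∎

## 5. Prescribing the asymptotics: proof of Theorem C

Write $r=|x|$. By [HS, Theorem 3.2], for large $r$ the leaf $\{\ell=s\}$ is the normal graph over $\mathbf C$ of
$$u_s=(\kappa(s)+o(1))\,r^{-\gamma}\varphi,\qquad \kappa(s)=\pm\kappa_\pm|s|^{1+\gamma}\ \text{ for }\pm s\ge0,\tag{5.1}$$
with constants $\kappa_\pm>0$. By rescaled Schauder estimates, this expansion may be differentiated. The function $\kappa$ is an increasing bijection of $\mathbb R$. Choose $a$ with $\kappa(a)=\lambda$.

**Step 1: an admissible pair that penalizes the other leaves.** We work in $\mathbb R^d$. Let
$$J=x\cdot Z,\qquad\tau=x-JZ.$$
Off the cone, $J=\ell/|\nabla\ell|$, so $J$ has the sign of $\ell$. The field $\tau$ is tangent to the leaves.

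On $\{\ell=s\}$ with $s\ne0$, the function $J$ is the normal velocity of the leaf under dilations. Thus $J=(u_s-r\partial_ru_s)\,\nu_K\cdot Z$. As $r\to\infty$ along the leaf, (5.1) shows that $|J|$ is comparable to $r^{-\gamma}$ and that $\tau\cdot\nabla J/J\to-\gamma$.

Euler's identity gives $J\,\partial_ZJ=J-\tau\cdot\nabla J$. By homogeneity, it follows that $\partial_ZJ\to1+\gamma$ as $\ell/r\to0$ with $\ell\neq0$.

Since $\operatorname{div}(Jx)=(d+1)J$ and $\operatorname{div}(J^2Z)=2J\,\partial_ZJ$, we have
$$\operatorname{div}\frac{J\tau}{r^2}=\frac J{r^2}\,H,\qquad H=d+1-2\,\partial_ZJ-\frac{2|\tau|^2}{r^2}\ge d-1-2\,\partial_ZJ.$$
As $\ell/r\to0$, the last expression tends to $2\delta:=d-3-2\gamma>0$.

Choose $\theta\in C_c^\infty(\mathbb R)$ with $s(s-a)\theta(s)\ge0$ for all $s$, and with strict inequality for $s\ne a$ near $a$. Choose $r_0\geq1$ so large that $H\ge\delta$ and $|\partial_ZJ|\le2+\gamma$ wherever $r\ge r_0$ and $0\neq\ell\in\operatorname{spt}\theta$. Let $\chi(r)$ be smooth and nondecreasing, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge2r_0$. For small $\epsilon>0$ define
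$$\sigma=\theta(\ell)\chi(r)J,\qquad W=\epsilon\,\sigma\,\frac{\tau}{r^2},\qquad Y=(1-|W|^2)Z+W.$$

Since $W\perp Z$ and $|W|\le1$, we have $|Y|\le1$. The field $W$ vanishes on $\{\ell=a\}$ and for large $|\ell|$, and it tends to $0$ as $r\to\infty$. Off the cone,
$$g=\operatorname{div}Y=\epsilon\,\frac{\theta(\ell)J}{r^2}\Big(\chi H+\chi'\frac{|\tau|^2}r\Big)-\partial_Z|W|^2 .$$

To estimate the last term, note that $|W|^2=\epsilon^2\sigma^2(r^2-J^2)/r^4$ and $|\sigma|\le Cr$. Moreover
$$\partial_Z\sigma=\ell\theta'(\ell)\chi+\theta(\ell)\chi'J^2/r+\theta(\ell)\chi\,\partial_ZJ$$
is bounded. Hence $\big|\partial_Z|W|^2\big|\le C\epsilon^2|\sigma|/r^2$. For small $\epsilon$, the function $g$ is therefore bounded and satisfies
$$(\ell-a)g\ge0,\qquad|g|\ge\frac{\epsilon\delta}2\,\frac{|\sigma|}{r^2}.\tag{5.2}$$
As with $Z$, the distributional divergence of $Y$ has no part on $\mathbf C$. So $(Y,a)$ is admissible.

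Let $X$ be the cluster with $|E|=1$ given by Proposition 4.1 and Lemma 3.1. The set $A=A^-$ minimizes perimeter outside a bounded set and satisfies (3.4). Since $\mathcal F(X)<\infty$,
$$\int_{A\Delta S_a}|g|<\infty.\tag{5.3}$$

**Step 2: asymptotics.** Take any $r_j\to\infty$ and $y_j\in\mathbb R^k$. The sets $A_j=(A-(0,y_j))/r_j$ lie between $S_{-b/r_j}$ and $S_{b/r_j}$. By regularity theory, on compact subsets of $\{x\ne0\}$ the boundary $\partial A_j$ is the normal graph over $\mathbf C$ of a function $h_j$ that tends to $0$ smoothly.

By (5.1), $r_j^{1+\gamma}h_j$ is locally bounded. Both $h_j$ and $0$ solve the minimal surface equation over $\mathbf C$, so $h_j$ solves a homogeneous linear elliptic equation. By Schauder estimates, a subsequence of $r_j^{1+\gamma}h_j$ converges locally uniformly to a continuous function $h$.

We claim that $h=\kappa(a)r^{-\gamma}\varphi$. Suppose that $h$ is larger at some point; the other case is symmetric. Choose $a<s_1<s_2$ close to $a$, so that $s\theta(s)\ne0$ on $[s_1,s_2]$ and $h>\kappa(s_2)r^{-\gamma}\varphi$ on a small closed ball in $\mathbf C$.

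Scaling back, $A\setminus S_a$ contains a portion of $\{s_1<\ell<s_2\}$ of volume at least $c\,r_j^{m-\gamma}$, on which $r$ is comparable to $r_j$. By (5.2), $|g|\ge c\,r_j^{-\gamma-2}$ there. Thus
$$\int_{A\Delta S_a}|g|\ge c\,r_j^{m-2-2\gamma}\to\infty,$$
because $m-2\ge d-3>2\gamma$. This contradicts (5.3) and proves the claim. Since $r_j$ and $y_j$ were arbitrary, the expansion in Theorem C follows.

**Step 3: the clusters are distinct.** A similarity between two of these unit-volume clusters is an isometry $p\mapsto Op+p_0$. Blowing down gives $O\mathbf C=\mathbf C$, so $O$ preserves $\operatorname{sing}\mathbf C=\{x=0\}$.

Both exterior interfaces approach $\mathbf C$ as $r\to\infty$. Hence $\operatorname{dist}(tp+p_0,\mathbf C)\to0$ as $t\to\infty$, for every regular point $p\in\mathbf C$. This means that $p_0\cdot\nu_K\equiv0$. So $K$ is invariant in the direction $p_0$, and $p_0\in\{x=0\}$.

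The isometry therefore preserves both $\mathbf C$ and $r$. It must preserve the quantity
$$\limsup_{p\in\partial A,\ r\to\infty}r^\gamma\operatorname{dist}(p,\mathbf C)=|\lambda|\max\varphi.$$
So the two clusters have the same $|\lambda|$. ∎

## 6. Arbitrary cones: proof of Theorem D

Write $K=K_0\times\mathbb R^k$ with $k$ maximal. Let $\Theta$ be the density of $\mathbf C$ at $0$, and let $\Theta'$ be the supremum of its densities at points with $x\ne0$. A point of density $\Theta$ is a direction of translation invariance, and density is upper semicontinuous. Compactness of the unit sphere in $\mathbb R^d$ therefore gives $1\le\Theta'<\Theta$.

Take $(Y,a)=(Z,0)$, $\alpha_1=1-\beta$ and $\alpha_2=\alpha_3=\beta\le\frac12$. Then $\mathcal E$ scales like perimeter, so $I(v)=I(1)v^{m/n}$. We need two facts.

**(i) If $\mathcal E(A)<\infty$, then $s\mapsto s^{-m}\big(P(A;B_s(p))-\mathcal E(A)\big)$ is nondecreasing.**

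Let $f(s)=P(A;B_s(p))$. For a.e. $s$, replace $A$ in $B_s(p)$ by the cone over its trace. The new set has nonnegative energy, so
$$f(s)-\mathcal E(A)\le\frac sm\mathcal H^{m-1}(\partial^*A\cap\partial B_s(p))\le\frac smf'(s).$$
Since $f$ is nondecreasing, this proves (i).

**(ii) If $\mathcal E(M)=0$, then $M$ is $\emptyset$, $\mathbb R^n$ or some $S_s$.**

We have $D1_M=-Z|D1_M|$, and the leaves are connected. So on each side of $\mathbf C$, the function $1_M$ is a nonincreasing function of $\ell$. An upward jump across $\mathbf C$ would give $\nu_M=-Z$ there, which is excluded. This proves (ii). In particular, $\partial M$ has density at most $\Theta'$ at points with $x\ne0$.

Now fix $0<\eta<2^{-n}\omega_n$ such that
$$\eta+2\Theta'\omega_m(1+\eta)^m<2\Theta\omega_m.\tag{6.1}$$
Here $\omega_j$ is the volume of the unit ball of $\mathbb R^j$. Inserting the unit ball at the vertex of $K$ costs $n\omega_n-2\beta\Theta\omega_m$. So there is a minimizing sequence $X_j$ for $I(\omega_n)$ with
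$$\mathcal F(X_j)\le n\omega_n-2\beta\Theta\omega_m.\tag{6.2}$$
In particular $(1-\beta)P(E_j)\le n\omega_n$.

Sets of almost optimal perimeter are $L^1$-close to balls [FMP], and perimeter is lower semicontinuous. Hence, if $\beta<\beta_0(n,\eta)$, there are points $p_j=(x_j,y_j)$ with
$$|E_j\Delta B_1(p_j)|\le\eta,\qquad P(E_j;B_{1+\eta}(p_j))\ge n\omega_n-\eta .$$
Fix such a $\beta$, and translate so that $y_j=0$.

**The points $p_j$ are bounded.** Suppose that along a subsequence $r_j=|p_j|\to\infty$ and $p_j/r_j\to p$. Then $\mathcal E(A_j^\pm/r_j)\to0$. Along a further subsequence, $A_j^\pm/r_j\to M^\pm$ with $\mathcal E(M^\pm)=0$. By (3.1), the perimeter measures converge too. By (ii),
$$\limsup_{s\to0}\ \limsup_{j\to\infty}\frac{P(A_j^\pm;B_{sr_j}(p_j))}{(sr_j)^m}\le\Theta'\omega_m .$$
Applying (i) between the radii $1+\eta$ and $sr_j$ gives
$$\mathcal E(A_j^\pm)\ge P(A_j^\pm;B_{1+\eta}(p_j))-\Theta'\omega_m(1+\eta)^m-o(1).$$
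Since $P(A_j^-;\cdot)+P(A_j^+;\cdot)\ge P(E_j;\cdot)$ and $P(E_j)\ge n\omega_n$, we conclude that
$$\mathcal F(X_j)\ge n\omega_n-\beta\big(\eta+2\Theta'\omega_m(1+\eta)^m\big)-o(1).$$
This contradicts (6.1) and (6.2).

**No volume is lost.** Along a subsequence $X_j\to X$ in $L^1_{\rm loc}$, where $|E|=(1-t)\omega_n$ and $0\le t\le\eta/\omega_n<2^{-n}$. We may assume that
$$\mathcal H^m(E_j^{(1)}\cap\partial B_R)\to\mathcal H^m(E^{(1)}\cap\partial B_R)\quad\text{for a.e. }R.$$
The right side tends to $0$ along a suitable sequence $R\to\infty$.

Use lower semicontinuity in $B_R$ and the isoperimetric inequality for $E_j\setminus B_R$. Letting $j\to\infty$ and then $R\to\infty$ gives
$$I(\omega_n)\ge\mathcal F(X)+(1-\beta)n\omega_nt^{m/n}.$$
Now $\mathcal F(X)\ge(1-t)^{m/n}I(\omega_n)\ge(1-t)I(\omega_n)$ and $I(\omega_n)\le n\omega_n$. Hence $\frac12t^{m/n}\le t$. Since $t<2^{-n}$, this forces $t=0$.

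So $I(\omega_n)$ is attained, and Lemma 3.1 completes the proof. ∎

## References

- **[BG]** E. Bombieri, E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972).
- **[BN]** L. Bronsard, M. Novack, *An infinite double bubble theorem*, Ann. Inst. H. Poincaré C 43 (2026), 371–415.
- **[BNNS]** L. Bronsard, R. Neumayer, M. Novack, A. Skorobogatova, *On the non-uniqueness of locally minimizing clusters via singular cones*, arXiv:2507.13995.
- **[DM]** G. De Philippis, F. Maggi, *Sharp stability inequalities for the Plateau problem*, J. Differential Geom. 96 (2014).
- **[DP]** G. De Philippis, E. Paolini, *A short proof of the minimality of Simons cone*, Rend. Sem. Mat. Univ. Padova 121 (2009).
- **[FMP]** N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).
- **[HS]** R. Hardt, L. Simon, *Area minimizing hypersurfaces with isolated singularities*, J. Reine Angew. Math. 362 (1985).
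- **[KS]** L. Kreutz, B. Schmidt, *A note on the Winterbottom shape*, arXiv:2402.03281.
- **[M]** F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- **[NNS]** R. Neumayer, M. Novack, A. Skorobogatova, *Minimizing clusters with prescribed asymptotic geometry*, arXiv:2606.07468.
- **[NPT]** M. Novaga, E. Paolini, V. M. Tortorelli, *Existence of a non-standard isoperimetric triple partition*, arXiv:2507.14112.
- **[W]** Z. Wang, *Mean convex smoothing of mean convex cones*, Geom. Funct. Anal. 34 (2024).
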